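# The law of small forces in the q-model in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the q-model of a granular pile, in which every bead splits its load at random among the $N$ beads below it. The normalized load $v$ deep in the pile is also the invariant density of a random walk in an i.i.d. space-time environment. Coppersmith, Liu, Majumdar, Narayan and Witten found in 1996, within a mean-field approximation, that the density of $v$ vanishes like $v^{N-1}$ for every generic splitting law. We prove this law on the lattice in every dimension, identify the prefactor, and extend it to arbitrary regularly varying marginals. For lighter tails we find a transition governed by the dimension, which the mean-field equation does not see. We also show that broken contacts can make the density unbounded at zero.

## Introduction

The q-model was introduced in [9, 6] to explain why forces in a pack of beads are so unevenly distributed. Beads sit on a lattice, and each passes random fractions of its load to its $N$ neighbours in the next layer. For Dirichlet fractions the model is solvable: deep in the pile, the loads in a layer are independent Gamma variables [6, 13]. For general laws the loads are correlated. Their distribution has been studied numerically and through the mean-field approximation, which ignores these correlations. In this approximation the density of the normalized load vanishes like $v^{N-1}$ for all generic laws [6, Section II D 2]. To our knowledge, this has not been proved on the lattice outside the solvable family.

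We prove this small-force law in every dimension. The difficulty is that a bead may be weakly loaded because a whole region above it is weakly loaded. Neighbouring beads share most of their ancestors, so such collective depletion is much more likely than the mean-field equation suggests. We show that it only affects the prefactor when the fractions have polynomial tails at zero. When these tails are lighter, it becomes the dominant mechanism. Large forces are not considered here.

Our proof has two ingredients. The first turns the Dirichlet identity used in [6] into an inequality valid for general laws. The second spreads a negative moment over many sites by means of a flow. Flows were used to obtain sharp integrability exponents for walks in static environments by Sabot [12] and by Bouchet, Ramírez and Sabot [4].

Lower tails have been studied in several related settings. We refer to Liu [10] for equations of mean-field type, and to Guo and Tran [7] for the invariant density of balanced static environments. The three regimes we find for light tails parallel those of upper large deviations in first-passage percolation [5].

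## 1. Description of the model and known results

### 1.1 The q-model

**Sites and fractions.** Let $d\ge1$, and let $S\subset\mathbb Z^d$ be a finite set of $N\ge2$ points which affinely spans $\mathbb R^d$. The usual planar and three-dimensional piles have $(d,N)=(1,2)$ and $(2,3)$.

A *site* is a pair $z=(k,x)\in\mathbb Z\times\mathbb Z^d$, and $k$ is its *height*. We write $o=(0,0)$, and $\hat s=(1,s)$ for $s\in S$.

Let $q=(q(s))_{s\in S}$ be a random probability vector, and let $(q_z)$ be independent copies of $q$. The site $z$ passes the fraction $q_z(s)$ of its load to $z-\hat s$. We set
$$p_s=\mathbb E\,q(s),\qquad \xi=\max_{s\in S}\log\frac1{q(s)}.$$
Let $\mathcal F_n$ be the $\sigma$-field generated by the fractions at heights $1,\dots,n$. The letters $c,C$ denote positive constants depending on $S$ and on the law of $q$, which may change from line to line.

**Paths.** A *path* is a sequence $z_0,\dots,z_n$ with $z_j=z_{j-1}+\hat s_j$ and $s_j\in S$. Its *transmission* is $\prod_{j=1}^n q_{z_j}(s_j)$. Let $W_n(z)$ be the sum of the transmissions of all paths of length $n$ starting at $z$, and put $W_n=W_n(o)$.

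Given a finitely supported $h_0:\mathbb Z^d\to[0,\infty)$, define
$$h_{n+1}(x)=\sum_{s\in S}q_{n+1,x}(s)\,h_n(x-s).\tag{1}$$
Then $\sum_xh_n(x)=\sum_xh_0(x)W_n(0,x)$. This is an $(\mathcal F_n)$-martingale, because $\sum_sp_s=1$.

**The normalized load.** If beads have unit weight, a bead in the $D$-th layer from the top supports the load $\sum_{n<D}W_n(z)$. After division by $D$, this converges almost surely to
$$v(z)=\lim_{n\to\infty}W_n(z).$$
We write $v=v(o)$. The field $(v(z))$ is stationary, $\mathbb Ev\le1$, and $v(k,\cdot)$ depends only on the fractions at heights greater than $k$. Moreover,
$$v(z)=\sum_{s\in S}q_{z+\hat s}(s)\,v(z+\hat s).\tag{2}$$
For $h_0=\mathbf 1_{\{0\}}$, iteration gives
$$v=\sum_xh_n(x)\,v(n,x).\tag{3}$$
In this case $h_n(x)$ is the probability that the walk which starts at $(n,x)$, and jumps from $z$ to $z-\hat s$ with probability $q_z(s)$, visits $o$. For nondegenerate laws, $v$ is the invariant density of the environment seen from this walk [11].

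### 1.2 The solvable case and the mean-field prediction

**Theorem 1 ([6, 13]).** *If $q$ is Dirichlet with all parameters equal to $r$, the variables $v(0,x)$, $x\in\mathbb Z^d$, are independent Gamma variables with shape $Nr$ and mean $1$.*

We do not use this result in the proofs.

**Mean-field approximation.** This approximation replaces the variables $v(z+\hat s)$ in (2) by independent copies of $v$. The laws considered in [6] have a density on the simplex proportional to
$$\prod_{s\in S}f(q(s)).\tag{4}$$
The prediction $v^{N-1}$ concerns *generic* laws, for which $f$ has a nonzero limit at $0$.

## 2. Main results

### 2.1 The small-force law

Let $F_s(\varepsilon)=\mathbb P(q(s)\le\varepsilon)$. Our main theorem makes no assumption on the dependence between the coordinates of $q$.

**Theorem 2.** *Assume that each $F_s$ is regularly varying at $0$ with index $\alpha_s\in(0,\infty)$, and set $\alpha=\sum_s\alpha_s$. Then*
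$$K=\mathbb E\prod_{s\in S}v(\hat s)^{-\alpha_s}$$
*is positive and finite, and the following hold.*

*(i) As $\varepsilon\to0$,*
$$\mathbb P(v\le\varepsilon)\sim K\,\frac{\prod_s\Gamma(1+\alpha_s)}{\Gamma(1+\alpha)}\,\prod_{s\in S}F_s(\varepsilon).$$

*(ii) Suppose that each $q(s)$ has a density $\eta_s$, with $\eta_s(u)\le Cu^{\alpha_s-1}$ on $(0,1]$ and $\eta_s(u)\sim c_su^{\alpha_s-1}$ at $0$, where $c_s>0$. Then $v$ has a density $P$ satisfying*
$$P(\varepsilon)\sim K\,\frac{\prod_sc_s\Gamma(\alpha_s)}{\Gamma(\alpha)}\,\varepsilon^{\alpha-1}.$$

If $f$ in (4) is continuous and positive on $[0,1]$, the common marginal density $\eta$ is continuous and $\eta(0)>0$. We then obtain the predicted law:
$$P(\varepsilon)\sim\frac{K\,\eta(0)^N}{(N-1)!}\,\varepsilon^{N-1}.$$

The theorem also determines the smallest load in a large part of a layer.

**Corollary 3.** *Under the assumption of Theorem 2, choose $\varepsilon_L$ such that $L^d\,\mathbb P(v\le\varepsilon_L)\to1$. Then, for every $u>0$,*
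$$\mathbb P\Big(\min_{x\in\{1,\dots,L\}^d}v(0,x)>u\varepsilon_L\Big)\longrightarrow e^{-u^\alpha}.$$

### 2.2 Light tails and broken contacts

**Light tails.** For $1<\gamma<\infty$, we say that $(\mathbf L_\gamma)$ holds if, for all $s\in S$ and $t\ge0$,
$$\mathbb P(q(s)\le e^{-t})\le Ce^{-ct^\gamma},\qquad \mathbb P(q(s)\ge1-e^{-t})\ge ce^{-Ct^\gamma}.$$
We say that $(\mathbf L_\infty)$ holds if $\xi$ is bounded and the law of $\sum_sq(s)s$ is not carried by an affine hyperplane.

For a finitely supported function $U\ge0$ on sites, set
$$\nabla U(z,s)=\big(U(z-\hat s)-U(z)\big)_+,\qquad \mathcal E(U)=\sum_{z,s}\nabla U(z,s)^\gamma.$$
Call $U$ *admissible* if $U(o)=1$ and $\min_s\nabla U(z,s)=0$ for every $z$.

**Theorem 4.** *(i) Under $(\mathbf L_\gamma)$, as $t\to\infty$,*
$$-\log\mathbb P(v\le e^{-t})\asymp\begin{cases}t^\gamma&\text{if }1<\gamma<d+1,\\ t^{d+1}/(\log t)^d&\text{if }\gamma=d+1,\\ t^{d+1}&\text{if }d+1<\gamma\le\infty.\end{cases}$$

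*(ii) Suppose that $q$ has the law (4), with $f$ continuous and positive on $(0,1]$, and $-\log f(e^{-t})\sim t^\gamma$ for some $1<\gamma<d+1$. Then*
$$-t^{-\gamma}\log\mathbb P(v\le e^{-t})\longrightarrow I:=\inf_{U\text{ admissible}}\mathcal E(U).$$

The mean-field approximation is far from correct when $\min_sq(s)\ge\kappa>0$. The Laplace transform of a nonzero mean-field solution then satisfies $\varphi(\lambda)\le\varphi(\kappa\lambda)^N$. Its lower tail is therefore doubly exponentially small in $t$.

**Broken contacts.** Laws with an atom at $0$ are used in [6] for comparison with real packings. Define
$$m(\beta)=\sum_{s\in S}\mathbb E\big[q(s)^{-\beta};\,0<q(s)<1\big]\prod_{s'\ne s}\mathbb P(q(s')=0).$$

**Theorem 5.** *Assume that $\mathbb P(\xi<\infty)>0$. Assume also that, for some $a_0>0$ and every $s$,*
$$\mathbb P(q(s)=0)>0,\qquad \mathbb E[q(s)^{-a_0};\,q(s)>0]<\infty.$$
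*Then $0<\mathbb P(v=0)<1$. For every $\beta>0$ with $m(\beta)>1$, there is $c_\beta>0$ such that, for small $\varepsilon$,*
$$c_\beta\,\varepsilon^\beta\le\mathbb P(0<v\le\varepsilon)\le C\varepsilon^c.$$

We have $m(\beta)>1$ for all large $\beta$. If $\mathbb P(0<q(s)\le\varepsilon)\ge c\varepsilon$ near $0$, then $m(1)=\infty$, so some $\beta<1$ is allowed. The positive loads then cannot have a density bounded near zero, however rare the broken contacts are.

We do not identify the exact exponent in Theorem 5, nor the constants in Theorem 4 for $\gamma\ge d+1$.

### 2.3 Sketch of proof

By (2), $v$ is a sum of $N$ independent fractions, each multiplied by one of the correlated loads $v(\hat s)$. Theorem 2 reduces to a joint negative moment of these loads. Hölder's inequality cannot provide it, since the theorem implies $\mathbb Ev^{-N}=\infty$ in the generic case. We proceed as follows.

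1. We bound the joint Laplace transform of a layer by that of independent Gamma variables with a small shape parameter. This controls products of arbitrarily many loads, each raised to a small negative power.
2. We use a flow to transfer large negative powers at a few sites to small negative powers at many higher sites. The cost is a negative moment of $q$ at every site crossed.
3. We construct a flow along $N$ disjoint rays, from which it gradually branches off. This gives the moment required for Theorem 2.
4. For light tails we use a flow spread over a cone, and construct environments of matching probability. For broken contacts we combine the first step with the growth of the set of ancestors of $o$.

## 3. The small-force law

### 3.1 Preliminary 1: comparison with Gamma variables

We say that $(\mathbf E)$ holds if $\mathbb Ee^{a_0\xi}<\infty$ for some $a_0>0$. This is the case under the assumptions of Theorems 2 and 4. Throughout, $a>0$ is the constant of Lemma 10 in the Appendix.

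**Lemma 6.** *Under $(\mathbf E)$, for every finitely supported $h\ge0$,*
$$\mathbb E\exp\Big(-\sum_xh(x)v(0,x)\Big)\le\prod_x\Big(1+\frac{h(x)}a\Big)^{-a}.\tag{5}$$
*For every finitely supported $\nu$ with $0\le\nu\le a/2$,*
$$\mathbb E\prod_xv(0,x)^{-\nu(x)}\le\exp\Big(C\sum_x\nu(x)\Big).\tag{6}$$
*If we only assume $\mathbb P(\xi<\infty)>0$, then (5) still holds for $0\le h\le a$.*

*Proof.* Start (1) from $h_0=h$, and set $g_n=1+h_n/a$ and $Z_n=\prod_xg_n(x)^{-a}$. Since $\sum_sq(s)=1$, the functions $g_n$ also satisfy (1). Given $\mathcal F_n$, the variables $g_{n+1}(x)$ are independent. Lemma 10 gives
$$\mathbb E[Z_{n+1}\mid\mathcal F_n]\le\prod_x\prod_sg_n(x-s)^{-ap_s}=Z_n.$$
As $Z_n\ge\exp(-\sum_xh_n(x))$, Fatou's lemma proves (5). If $h\le a$, then $1\le g_n\le2$ for every $n$, and the second part of Lemma 10 suffices.

The right side of (5) is the Laplace transform of independent copies of a Gamma variable $G$ with shape $a$ and mean $1$. For each $x$ with $\nu(x)>0$, use the formula
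$$y^{-\nu}=\frac1{\Gamma(\nu)}\int_0^\infty e^{-hy}h^{\nu-1}\,dh.$$
Integrating (5) bounds the left side of (6) by $\prod_x\mathbb EG^{-\nu(x)}$. Finally, $\mathbb EG^{-\nu}\le(\mathbb EG^{-a/2})^{2\nu/a}$ by Jensen's inequality. ∎

In particular, $v>0$ almost surely under $(\mathbf E)$.

### 3.2 Preliminary 2: flows

A *flow* is a finite family of paths with nonnegative weights, all ending at the same height $n$. We denote by

- $\mu(z)$ the total weight of the paths starting at $z$;
- $\theta(z,s)$ the total weight of the paths entering $z$ from $z-\hat s$;
- $\theta(z)=\sum_s\theta(z,s)$ the *traffic* at $z$.

**Lemma 7.** *Assume $(\mathbf E)$. If the traffic at every site of height $n$ is at most $a/2$, then*
$$\mathbb E\prod_zv(z)^{-\mu(z)}\le\exp\Big(C\sum_z\mu(z)\Big)\prod_z\mathbb E\prod_{s\in S}q(s)^{-\theta(z,s)}.$$
*The factor associated with $z$ is at most $\mathbb Ee^{\theta(z)\xi}$.*

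*Proof.* By (2), the load at the start of a path is at least its transmission times the load at its end. Raise this inequality to the weight of the path, and multiply over all paths:
$$\prod_zv(z)^{\mu(z)}\ge\prod_{z,s}q_z(s)^{\theta(z,s)}\prod_xv(n,x)^{\theta((n,x))}.$$
The fractions on the right have height at most $n$, so they are independent of $v(n,\cdot)$. Take reciprocals and expectations, and apply (6). The last assertion follows from $q(s)\ge e^{-\xi}$. ∎

### 3.3 The loads resting on a bead

**Lemma 8.** *Assume that $\mathbb Eq(s)^{-\beta}<\infty$ for every $s$ and every $\beta<\alpha_s$, where $\alpha_s>0$. There is $\delta>0$ such that*
$$\mathbb E\prod_{s\in S}v(\hat s)^{-\mu_s}<\infty\qquad\text{whenever }0\le\mu_s\le\alpha_s+\delta\text{ for all }s.$$

*Proof.* Choose an integer $M\ge2$ with $2\alpha/M\le a/2$, and set $\delta=\min_s\alpha_s/M$. Thus $\mu_s\le(1+1/M)\alpha_s$.

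For each $s$, let $s'$ be a point of $S\setminus\{s\}$ nearest to $s$. The open segment between $s$ and $s'$ contains no point of $S$.

For $1\le j\le M$, consider the path which starts at $\hat s$, follows the ray $\mathbb N\hat s$ up to $j\hat s$, and then makes steps $\hat s'$ up to height $M+1$. Give it the weight $\mu_s/M$. At height $k>j$, its horizontal position is
$$js+(k-j)s'.$$
This is $k$ times a point of the open segment between $s$ and $s'$. Hence, after its turn, the path meets none of the $N$ rays.

*Sites on the rays.* The rays are disjoint at positive heights. A site $k\hat s$ with $2\le k\le M$ is therefore entered only by the step $\hat s$, and its traffic is at most
$$\frac{M-1}M\,\mu_s\le\Big(1-\frac1{M^2}\Big)\alpha_s<\alpha_s.$$
Its factor in Lemma 7 is finite. The other sites of the rays have zero traffic.

*Other sites.* For fixed $s$ and $k$, the positions $js+(k-j)s'$ are distinct. A site off the rays is thus visited by at most one path for each $s$. Its traffic is at most $\sum_s\mu_s/M\le a/2$, and its factor is finite because $a\le a_0$.

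All paths have turned before height $M+1$, so Lemma 7 applies. Only finitely many of its factors differ from $1$. ∎

### 3.4 Conclusion

*Proof of Theorem 2.* Regular variation gives the hypothesis of Lemma 8, so $0<K<\infty$. Write (2) as
$$v=\sum_sQ_sV_s,\qquad Q_s=q_{\hat s}(s),\qquad V_s=v(\hat s).$$
The $Q_s$ belong to distinct sites of height $1$. They are independent of each other and of $V=(V_s)$.

**Step 1: conditional asymptotics.** The measures $\mathbb P(Q_s/\varepsilon\in du)/F_s(\varepsilon)$ converge vaguely on $[0,\infty)$ to $\alpha_su^{\alpha_s-1}du$. The set $\{u\ge0:\sum_su_sV_s\le1\}$ is compact, and its boundary is negligible for the product of these limits. By the Dirichlet integral, almost surely,
$$\frac{\mathbb P(v\le\varepsilon\mid V)}{\prod_sF_s(\varepsilon)}\longrightarrow\frac{\prod_s\Gamma(1+\alpha_s)}{\Gamma(1+\alpha)}\prod_sV_s^{-\alpha_s}.\tag{7}$$

**Step 2: domination.** Let $\delta$ be as in Lemma 8. Potter's bound [3, Theorem 1.5.6] gives $\varepsilon_0>0$ such that
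$$F_s(\varepsilon')\le C(\varepsilon'/\varepsilon)^{\alpha_s+\delta}F_s(\varepsilon)\qquad\text{for }0<\varepsilon\le\varepsilon'\le\varepsilon_0.$$
Since $F_s\le1$, this extends to $\varepsilon\le\varepsilon_0<\varepsilon'$ with a larger $C$. For $\varepsilon\le\varepsilon_0$, the left side of (7) is therefore at most
$$\prod_s\frac{F_s(\varepsilon/V_s)}{F_s(\varepsilon)}\le C\prod_s\big(1+V_s^{-\alpha_s-\delta}\big).$$
Every term in the expansion of this product is integrable by Lemma 8. So (7) also holds in $L^1$, which proves (i).

**Step 3: the density.** Extend $\eta_s$ by zero beyond $1$. Given $V$, the density of $v$ is a convolution. Averaging and rescaling, we obtain
$$\varepsilon^{1-\alpha}P(\varepsilon)=\mathbb E\int_{\sum_su_s=1}\prod_s\frac{\varepsilon^{1-\alpha_s}}{V_s}\,\eta_s\Big(\frac{\varepsilon u_s}{V_s}\Big)\,du,$$
where $u_s>0$ and $du$ is Lebesgue measure in $N-1$ coordinates. The integrand is at most $C\prod_su_s^{\alpha_s-1}V_s^{-\alpha_s}$, and it converges to $\prod_sc_su_s^{\alpha_s-1}V_s^{-\alpha_s}$. Dominated convergence proves (ii). ∎

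*Proof of Corollary 3.* Set $\varepsilon=u\varepsilon_L$ and condition on $v(1,\cdot)$. Let $\pi_x$ be the conditional probability of $E_x=\{v(0,x)\le\varepsilon\}$, and $\pi_{xy}$ that of $E_x\cap E_y$. Sums below run over the box.

By (7) and regular variation, $L^d\pi_0$ converges in $L^1$ to $u^\alpha K^{-1}\prod_sV_s^{-\alpha_s}$. The field $v(1,\cdot)$ is ergodic, being a factor of an i.i.d. field. Hence $\sum_x\pi_x\to u^\alpha$ in $L^1$.

Conditionally, $E_x$ is independent of the family $(E_y)_{y\notin x+S-S}$. By the Chen–Stein bound [1, Theorem 1], the conditional probability that no $E_x$ occurs differs from $\exp(-\sum_x\pi_x)$ by at most
$$\sum_x\ \sum_{y\in x+S-S}\big(\pi_x\pi_y+\mathbf 1_{y\ne x}\,\pi_{xy}\big).$$
Choose $s$ maximizing $s\cdot(y-x)$. If $y\ne x$, then $y+s\notin x+S$. In all cases the summand is therefore at most $2\pi_xF_s(\varepsilon/v(1,y+s))$. The last factor is bounded and tends to zero almost surely, while $L^d\pi_x$ is uniformly integrable. By stationarity, the expected error tends to zero. ∎

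## 4. Light tails

### 4.1 Upper bounds on the probability

Set $\gamma'=\gamma/(\gamma-1)$, with $\gamma'=1$ if $\gamma=\infty$. Under $(\mathbf L_\gamma)$,
$$\log\mathbb Ee^{u\xi}\le C(u+u^{\gamma'}),\qquad u\ge0.\tag{8}$$
For $\gamma=\infty$ this is clear. Otherwise, use convexity for $u\le1$. For $u\ge1$, use Young's inequality $u\xi\le c\xi^\gamma+Cu^{\gamma'}$ with $c$ small.

**The urn flow.** We use the classical flow built from Pólya's urn [8]. Choose $d+1$ affinely independent points of $S$, and draw the steps of a path from an urn containing initially one ball for each of them. After $k$ draws, the vector of counts is uniform. The path is therefore uniformly distributed on $m_k=\binom{k+d}d\asymp k^d$ sites. The urn flow of *strength* $\lambda$ gives each path $\lambda$ times its probability.

**Lemma 9.** *Under $(\mathbf L_\gamma)$, for $\lambda\ge2$,*
$$\log\mathbb Ev^{-\lambda}\le\begin{cases}C\lambda^{\gamma'}&\text{if }\gamma<d+1,\\ C\lambda^{1+1/d}\log\lambda&\text{if }\gamma=d+1,\\ C\lambda^{1+1/d}&\text{if }\gamma>d+1.\end{cases}$$

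*Proof.* Stop the urn flow from $o$ at the first height $n$ with $\lambda/m_n\le a/2$. Then $n\le C\lambda^{1/d}$. Lemma 7 and (8) give
$$\log\mathbb Ev^{-\lambda}\le C\lambda n+C\lambda^{\gamma'}\sum_{k=1}^nk^{-d(\gamma'-1)}.$$
The three cases correspond to $d(\gamma'-1)$ being greater than, equal to, or less than $1$. ∎

Now apply $\mathbb P(v\le e^{-t})\le e^{-\lambda t}\,\mathbb Ev^{-\lambda}$ with, respectively,
$$\lambda=ct^{\gamma-1},\qquad\lambda=c(t/\log t)^d,\qquad\lambda=ct^d.$$
For small $c$ and large $t$ the result is at most $e^{-\lambda t/2}$. This proves one half of Theorem 4(i).

### 4.2 Lower bounds on the probability

Since $\mathbb E[v\mid\mathcal F_n]\le W_n$, Markov's inequality gives
$$\mathbb P(v\le2\varepsilon)\ge\tfrac12\,\mathbb P(W_n\le\varepsilon).\tag{9}$$

**The case $\gamma<d+1$.** With probability at least $ce^{-Ct^\gamma}$, each site $\hat s$ passes at most $e^{-t}/(2N)$ of its load to $o$. Apply (9) with $n=1$.

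**Pushing the load outwards.** Let $b(q)=\sum_sq(s)s$ and $\bar b=\mathbb Eb(q)$. The law of $b(q)$ is not carried by a hyperplane; for finite $\gamma$, this is because its support contains $S$. Thus $u\mapsto\mathbb E(u\cdot(b(q)-\bar b))_+$ is continuous and positive on the unit sphere. Since $b(q)$ is bounded, there is $\delta>0$ such that, for every unit vector $u$,
$$\mathbb P\big(u\cdot(b(q)-\bar b)\ge\delta\big)\ge\delta.\tag{10}$$

For $z=(k,x)$, put $y(z)=k\bar b-x$, and choose a unit vector $u_z$ with $u_z\cdot y(z)=|y(z)|$. Then $y(o)=0$ and
$$|y(z-\hat s)|\ge|y(z)|+u_z\cdot(s-\bar b).\tag{11}$$
Let $\mathcal C_n$ be the set of sites of height $1,\dots,n$ on paths from $o$. It has at most $Ck^d$ sites of height $k$.

**The case $\gamma>d+1$.** By (10), with probability at least $e^{-Cn^{d+1}}$ we have $u_z\cdot(b(q_z)-\bar b)\ge\delta$ throughout $\mathcal C_n$.

Fix such fractions, and run the walk of Section 1.1 downwards from $(n,x)$. To its step from $z$ to $z-\hat s$, associate the increment $u_z\cdot(s-b(q_z))$. These are bounded martingale increments. If the walk reaches $o$, it has stayed in $\mathcal C_n$ until then, and (11) shows that their sum is at most $-\delta n$. Azuma's inequality gives $h_n(x)\le e^{-cn}$.

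Hence $W_n\le Cn^de^{-cn}$. Take $n=\lceil Ct\rceil$ with $C$ large, and apply (9).

**The case $\gamma=d+1$.** By (10), each site $z$ has a step $s_z$ with $u_z\cdot(s_z-\bar b)\ge\delta$. Let $n=\lceil\sqrt t\rceil$ and $A>0$. We require
$$q_z(s_z)\ge1-e^{-A/k}\qquad\text{for every }z\in\mathcal C_n\text{ of height }k.$$
This event has probability at least $\exp(-Cn^{d+1}-CA^{d+1}\log n)$.

On a path from $o$, call a height *costly* if the site $z$ at that height is entered by a step other than $s_z$. Let $B_k$ be the number of costly heights up to $k$. Summing (11) gives $0\ge\delta(k-B_k)-CB_k$, so $B_k\ge ck$. By summation by parts, the sum of $1/k$ over the costly heights $k\le n$ is at least $c\log n$.

Every path of length $n$ thus has transmission at most $n^{-cA}$, and $W_n\le N^nn^{-cA}$. For $A=Ct/\log t$ with $C$ large, this is at most $e^{-t}/2$. By (9), the proof of Theorem 4(i) is complete. ∎

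### 4.3 The constant below the threshold

*Proof of Theorem 4(ii).* For $r\in[0,\infty)^S$ with $\min_sr_s=0$,
$$\log\mathbb P\big(q(s)\le e^{-tr_s}\text{ for all }s\big)=-t^\gamma\sum_sr_s^\gamma+o(t^\gamma).\tag{12}$$
For the upper bound, bound the density (4) on this event. For the lower bound, restrict the coordinates with $r_s>0$ to $[e^{-tr_s}/2,e^{-tr_s}]$, and keep the others bounded away from zero. This region has volume $e^{-O(t)}$. If instead $\min_sr_s>0$, the event is empty for large $t$. Note that (12) implies $(\mathbf L_\gamma)$.

Let $E_t(U)$ be the event that $q_z(s)\le e^{-t\nabla U(z,s)}$ for all $z$ and $s$. If $U$ is admissible, it has probability $\exp(-t^\gamma\mathcal E(U)+o(t^\gamma))$. If $U(o)=1$ and $U$ is not admissible, it is empty for large $t$.

**Step 1: lower bound.** Let $U$ be admissible, and let $n$ exceed all heights in its support. On $E_t(U)$, every path of length $n$ from $o$ has transmission at most $e^{-t}$, so $W_n\le N^ne^{-t}$. By (9),
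$$\liminf_{t\to\infty}t^{-\gamma}\log\mathbb P(v\le e^{-t})\ge-I.$$

**Step 2: the depleted region is bounded.** Fix $\delta\in(0,1)$, and call $z$ *depleted* if $v(z)\le e^{-\delta t}$. Fix a path $z_1=o,z_2,\dots,z_L$.

Let $\phi(z)$ be the probability that the urn path from $o$ visits $z$. Then $\phi\in\ell^r$ for every $r>1+1/d$. Since $\gamma'>1+1/d$, Young's convolution inequality gives $\zeta>0$ such that
$$\Big\|\sum_{i=1}^L\phi(\cdot-z_i)\Big\|_{\gamma'}\le CL^{1-\zeta}.$$
Superpose urn flows of strength $\lambda\ge2$ from all the $z_i$. They can be stopped at a common height $O_L(\lambda^{1/d})$ at which the traffic is at most $a/2$. Lemma 7 and (8) yield
$$\log\mathbb E\prod_iv(z_i)^{-\lambda}\le O_L(\lambda^{1+1/d})+C(\lambda L^{1-\zeta})^{\gamma'}.$$
Take $\lambda=L^{\zeta-1}t^{\gamma-1}$. By Markov's inequality, all the $z_i$ are depleted with probability at most
$$\exp\big(-(\delta L^\zeta-C+o(1))\,t^\gamma\big).$$
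Fix $L$ with $\delta L^\zeta-C>I$. This is possible because $I\le\mathcal E(\mathbf 1_{\{o\}})=N$. There are finitely many such paths, so we may discard the event that one of them consists of depleted sites.

**Step 3: upper bound.** Suppose that $v\le e^{-t}$. Let $D$ be the set of sites reached from $o$ by paths of depleted sites. After Step 2, $D\subset\{o\}\cup\mathcal C_L$. Put $U=0$ outside $D$, and
$$U(z)=\min\Big(1,\ \frac{t^{-1}\log(1/v(z))-\delta}{1-\delta}\Big),\qquad z\in D.$$
If $\nabla U(z,s)>0$, then $z-\hat s\in D$. Moreover, either $z\in D$ and $U(z)<1$, or $z$ is not depleted. In both cases (2) gives
$$q_z(s)\le\frac{v(z-\hat s)}{v(z)}\le e^{-(1-\delta)t\nabla U(z,s)}.$$

The function $U$ belongs to the compact set of $[0,1]$-valued functions supported in $\{o\}\cup\mathcal C_L$ and equal to $1$ at $o$. Each $U_0$ in this set has a neighbourhood on which $\nabla U\ge(1-\delta)\nabla U_0$. By a finite subcover, our event is contained in a fixed finite union of events $E_{(1-\delta)^2t}(U_0)$. Consequently,
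$$\limsup_{t\to\infty}t^{-\gamma}\log\mathbb P(v\le e^{-t})\le-(1-\delta)^{2\gamma}I.$$
Let $\delta\to0$. ∎

## 5. Broken contacts

*Proof of Theorem 5.* By (2) and the last assertion of Lemma 6,
$$0<\prod_s\mathbb P(q(s)=0)\le\mathbb P(v=0)\le2^{-a}<1.$$
Start (1) from $h_0=\mathbf 1_{\{0\}}$, and let $A_n$ be the support of $h_n$.

**Step 1: the set of ancestors grows or disappears.** Condition on $\mathcal F_n$, with $A_n\ne\emptyset$. Put
$$S_x=\{s:x-s\in A_n\},\qquad r_x=\sum_{s\in S_x}p_s.$$
Then $\sum_xr_x=|A_n|$, and the indicators $B_x=\mathbf 1_{x\in A_{n+1}}$ are independent.

If $S_x$ is empty or equal to $S$, then $B_x=r_x$. Otherwise,
$$B_x\ge\sum_{s\in S_x}q_{n+1,x}(s)+\min_sq_{n+1,x}(s),$$
so $\mathbb EB_x\ge r_x+b$, where $b=\mathbb E\min_sq(s)>0$. In this second case, Hoeffding's lemma gives $\mathbb Ee^{-4b(B_x-r_x)}\le e^{-2b^2}$.

The second case occurs for at least one $x$. Otherwise $|A_n+S|=|A_n|$, which is impossible for a nonempty finite subset of $\mathbb Z^d$. By induction, $\mathbb E[e^{-4b|A_n|};\,A_n\ne\emptyset]\le e^{-2b^2n}$. Hence
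$$\mathbb P(0<|A_n|\le bn/4)\le e^{-b^2n}.\tag{13}$$

**Step 2: upper bound.** If $x\in A_n$, then $h_n(x)$ is at least the transmission of some path, and this transmission is positive. A union bound over paths gives, for a large constant $L$,
$$\mathbb P\big(\exists x\in A_n:h_n(x)<e^{-Ln}\big)\le e^{-a_0Ln}\Big(\sum_s\mathbb E[q(s)^{-a_0};\,q(s)>0]\Big)^n\le e^{-n}.\tag{14}$$
By (3), $v=0$ if $A_n$ is empty. Outside the events in (13) and (14), the inequalities $0<v\le e^{-Ln}$ therefore imply
$$|A_n|>bn/4\qquad\text{and}\qquad\sum_{x\in A_n}v(n,x)\le1.$$
Apply (5) conditionally on $\mathcal F_n$, with $h=a\mathbf 1_{A_n}$. This last event has probability at most $e^a2^{-abn/4}$. We conclude that $\mathbb P(0<v\le e^{-Ln})\le Ce^{-cn}$, which is the upper bound.

**Step 3: lower bound.** Define a measure on $(0,1)$ by
$$\sigma(du)=\sum_s\mathbb P(q(s)\in du)\prod_{s'\ne s}\mathbb P(q(s')=0).$$
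Since $m(\beta)>1$, there are $0<u_0<u_1<1$ with $\int_{[u_0,u_1]}u^{-\beta}\sigma(du)\ge1$.

Let $H(\varepsilon)=\varepsilon^{-\beta}\,\mathbb P(0<v\le\varepsilon)$. Restricting (2) to the event that exactly one incoming fraction is nonzero, we get
$$H(\varepsilon)\ge\int_{[u_0,u_1]}H(\varepsilon/u)\,u^{-\beta}\sigma(du)\ge\inf_{[\varepsilon/u_1,\,\varepsilon/u_0]}H.$$
Choose $R$ with $H(R)>0$, and set $c_\beta=\inf_{[R,R/u_0]}H>0$. By induction on $j$, we have $H\ge c_\beta$ on $[Ru_1^j,R/u_0]$ for all $j$. ∎

## Appendix

For a Dirichlet vector with parameters $(ap_s)$, inequality (15) below is an equality. This is the identity used in [6]; see also [2].

**Lemma 10.** *Under $(\mathbf E)$, there is $a\in(0,\min(1,a_0/2)]$ such that, for all $g\in(0,\infty)^S$,*
$$\mathbb E\Big(\sum_sq(s)g_s\Big)^{-a}\le\prod_sg_s^{-ap_s}.\tag{15}$$
*If we only assume $\mathbb P(\xi<\infty)>0$, there is $a\in(0,1]$ such that (15) holds for all $g\in[1,2]^S$.*

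*Proof.* Put $u_s=\log g_s$. By homogeneity, assume that $\max_su_s=0$. Set
$$\Delta=-\min_su_s,\qquad\rho=\min(\Delta,1),\qquad Y=\log\sum_sq(s)e^{u_s}.$$
Then $|Y|\le\min(\Delta,\xi)\le\rho(1+\xi)$. In the second case of the lemma we have simply $|Y|\le\rho$. In both cases $\mathbb E[Y^2e^{a|Y|}]\le C\rho^2$, uniformly for $a$ in the stated range. Taylor's formula gives
$$\mathbb Ee^{-aY}\le\exp\big(-a\,\mathbb EY+Ca^2\rho^2\big).\tag{16}$$

Next let $\bar u=\sum_sq(s)u_s$, and $\psi(x)=e^x-1-x\ge\frac13\min(|x|,1)^2$. Some $s$ satisfies $|u_s-\bar u|\ge\Delta/2$. Therefore
$$Y-\bar u=\log\Big(1+\sum_sq(s)\psi(u_s-\bar u)\Big)\ge\log\Big(1+\frac{e^{-\xi}\rho^2}{12}\Big)\ge\frac{e^{-\xi}\rho^2}{24}.$$
Since $\mathbb Ee^{-\xi}>0$, we obtain $\mathbb EY\ge\sum_sp_su_s+c\rho^2$. Insert this into (16) and take $a\le c/C$. ∎
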